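\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Ithm}{Theorem}[section]
\newtheorem{Iconj}[Ithm]{Conjecture}
\newtheorem{Icor}[Ithm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\pfstep}[2]{\par\medskip\noindent\textbf{Step #1} (#2).}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Abundance on slc K\"ahler spaces]{Abundance on semi-log-canonical K\"ahler spaces:\\
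gluing pluricanonical forms via harmonic integrals on log-canonical strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J27 (primary), 14E30, 32J25 (secondary)}

\begin{abstract}
The log canonical divisor of a semi-log-canonical K\"ahler pair is shown to be semi-ample as soon as its pull-back to the normalization is, in every dimension and over any base. Abundance for semi-log-canonical pairs under proper K\"ahler morphisms is then reduced to the case of normal compact spaces. The key step is a K\"ahler version of the finiteness of pluricanonical representations.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of log-pluricanonical sections on reducible K\"ahler spaces. The aim is to carry abundance over from normal compact K\"ahler spaces to semi-log-canonical (slc) pairs and to proper K\"ahler morphisms. The main tools are an inequality between the harmonic integrals of two K\"ahler classes and a residue computation on log-canonical (lc) strata.

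Injectivity theorems serve in birational geometry to lift sections from a boundary divisor. Fujino's conjecture on injectivity for lc pairs on compact K\"ahler manifolds was proved by Cao and P\u aun \cite{CP} and by Chan, Choi and Matsumura \cite{CCM1}. The latter authors work on simple-normal-crossing (snc) spaces, and they treat proper K\"ahler morphisms in \cite{CCM2}. Reducible spaces matter because boundaries and degenerate fibres are reducible. An injectivity theorem, however, does not produce sections on such a space. Their existence is predicted by the following form of the abundance conjecture. (All boundaries have rational coefficients.)

\begin{Iconj}[Abundance for slc K\"ahler pairs]\label{conj}
Let $(X,\Delta)$ be an slc pair and $\pi\colon X\to U$ a proper locally K\"ahler morphism of complex spaces. If $K_X+\Delta$ is nef over $U$, then it is semi-ample over $U$.
\end{Iconj}

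Write $\Ab_n$ for the special case in which $U$ is a point and $X$ is \emph{normal} of dimension at most $n$. The statement $\Ab_3$ is a theorem \cite{CHP,DO}. Following the projective case \cite{OAI1}, the preprint \cite{OAI2} announces $\Ab_n$ for all $n$, assuming logarithmic Iitaka subadditivity for projective varieties.

For algebraic varieties, the passage from lc to slc pairs is due to Fujino and Gongyo \cite{FG} and to Hacon and Xu \cite{HX}, after \cite{Fuj00,Gon} and Koll\'ar's gluing theory \cite{Kol}. Fujino \cite{Fuj25} extended it to projective morphisms of complex spaces. For compact K\"ahler spaces, S.~Das \cite{Das} recently proved slc abundance in dimension $3$. We make this passage in every dimension and over any base.

\begin{Ithm}[Main result]\label{thm:main}
Let $(X,\Delta)$ be an slc pair, $\pi\colon X\to U$ a proper locally K\"ahler morphism and $\nu\colon X^\nu\to X$ the normalization. If $\nu^*(K_X+\Delta)$ is semi-ample over $U$, then so is $K_X+\Delta$.
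\end{Ithm}

It is not enough that the components of $X$ be K\"ahler (Remark \ref{rem:sharp}). A K\"ahler family need not have a compactification, so the relative case of Conjecture \ref{conj} is not a formal consequence of the compact one. It is obtained by combining the gluing argument with the injectivity theorem.

\begin{Ithm}\label{thm:abundance}
$\Ab_n$ implies Conjecture \ref{conj} for $\dim X\le n$. If no irreducible component of $X$ is mapped to a point, then $\Ab_{n-1}$ suffices.
\end{Ithm}

Thus the conclusion announced in \cite{OAI2} gives Conjecture \ref{conj} in full. We do not prove $\Ab_n$, and none of the numbered results here depends on \cite{OAI1,OAI2}. In particular, the following cases are unconditional.

\begin{Icor}\label{cor}
Let $(X,\Delta)$ be an slc pair.
\begin{enumerate}
\item If $X$ is compact K\"ahler, of any dimension, and $c_1(K_X+\Delta)=0$ in $H^2(X,\R)$, then $K_X+\Delta\sim_\Q0$.
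\item Conjecture \ref{conj} holds if $\dim X\le3$, and also if $\dim X=4$ and no irreducible component of $X$ is mapped to a point.
\end{enumerate}
\end{Icor}

The algebraic proofs rest on the finiteness of pluricanonical representations, which goes back to Deligne and Nakamura--Ueno \cite[\S14]{Uen}. This finiteness is false for K\"ahler manifolds: an automorphism of a non-projective K3 surface can act with infinite order on the holomorphic $2$-form \cite{McM}. Nor can one restrict attention to maps which fix a K\"ahler class, since the gluing maps of a K\"ahler slc space need not fix any. The right condition lies in between. Say that a bimeromorphic self-map $g$ \emph{preserves the K\"ahler form $\omega$ modulo N\'eron--Severi classes} if, on some resolution of its graph with projections $p$ and $q$, the class $[p^*\omega-q^*\omega]$ is a real linear combination of Chern classes of holomorphic line bundles.

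\begin{Ithm}[Finiteness of pluricanonical representations]\label{thm:finite}
Let $(X,\Delta)$ be an lc pair on a compact K\"ahler space $(X,\omega)$. Assume that $(X,\Delta)$ is klt or that $K_X+\Delta$ is semi-ample. Then the group of crepant bimeromorphic self-maps which preserve $\omega$ modulo N\'eron--Severi classes acts on $H^0(X,m(K_X+\Delta))$ through a finite group, for every $m>0$ such that $m(K_X+\Delta)$ is Cartier.
\end{Ithm}

When $\omega$ represents an ample class, the condition on $g$ is empty, and one recovers the finiteness theorem of \cite{FG,HX}.

Our proof relates to earlier ones as follows. The induction over the strata is Fujino's method of admissible sections \cite{Fuj00}. The use of cyclic covers and integrable forms in Theorem \ref{thm:finite} comes from \cite{Uen,FG}. The deduction of Theorem \ref{thm:abundance} follows the lines of \cite{Kaw,Nak,KMM,FG}. Two steps are different. First, the polarization used in \cite{Uen} is replaced by Proposition \ref{prop:ineq}. Second, the rational curves which join the components of a disconnected boundary (the $\PP^1$-links of \cite{Fuj00,Kol}) are obtained from a holomorphic vector field, in place of a Mori fibre space. The minimal model program enters only through finite generation for \emph{projective} bimeromorphic morphisms. An inductive proof of $\Ab_n$ such as that announced in \cite{OAI2} may well contain a gluing statement for the boundary of a compact dlt pair, and no priority is claimed for that special case.

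To see the main point, consider a cycle of $\PP^1$-bundles over a compact K\"ahler manifold $Z$ of dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$. Going once around the cycle gives an automorphism $g$ of $Z$, say with $g^*\Omega=\zeta\Omega$. The problem is to show that $\zeta$ is a root of unity. A K\"ahler form on the cycle gives a K\"ahler class $\alpha$ on $Z$ such that $g^*\alpha-\alpha$ is a N\'eron--Severi class. Such classes annihilate $[\Omega]$ and $[\overline\Omega]$, and therefore also their Galois conjugates $v$ and $v'$. We prove that
\[
 \Bigl|\int_Z v\,v'\Bigr|\le C_n\,\|v\|_{\beta}\,\|v'\|_{\alpha}
 \qquad\text{whenever }(\alpha-\beta)v=(\alpha-\beta)v'=0 .
\]
Here $\alpha,\beta$ are K\"ahler classes, the norms are those of the harmonic representatives, and $C_n$ depends only on $n$. Taking $\beta=(g^k)^*\alpha$ with $k\to\infty$ shows that no conjugate of the algebraic integer $\zeta$ has modulus greater than $1$. Kronecker's theorem then applies.

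The contents of the paper are listed below.
\tableofcontents

\section{Preliminary results}

\subsection{Notation and conventions}\label{ss:notation}

A pair $(X,\Delta)$ is \emph{slc} if the following hold. The space $X$ is reduced, of pure dimension, $S_2$, and has normal crossings in codimension $1$. The $\Q$-divisor $\Delta$ is effective with no component in the singular locus, and $K_X+\Delta$ is $\Q$-Cartier. The pair induced on $X^\nu$, whose boundary includes the conductor, is lc.

A proper morphism $\pi\colon X\to U$ is \emph{locally K\"ahler} if $U$ is covered by open sets with K\"ahler preimages. A line bundle is \emph{nef over $U$} if its pull-back to every compact K\"ahler manifold mapping into a fibre is nef. (For a normal compact K\"ahler space this is the usual analytic notion, see \cite[\S2]{DHP}.) It is \emph{semi-ample over $U$} if, locally on $U$, some positive power is generated by sections.

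All statements are local on $U$. We fix $o\in U$ and replace $U$, finitely many times, by its intersection with a small ball around $o$. Thus $U$ is Stein, $X$ has a K\"ahler form $\omega$, and all data extend over a neighbourhood of $\overline U$. Each space considered has finitely many irreducible components, which meet the fibre over $o$ and stay irreducible under shrinking. Spaces which are projective over $X$, for instance finite over $X$, are K\"ahler.

The following notions are used throughout.
\begin{itemize}
\item For a manifold $T$, $\NS(T)\subset H^2(T,\R)$ is the \emph{real} span of the Chern classes of holomorphic line bundles.

\item An \emph{snc pair} $(T,B)$ consists of a manifold $T$, proper over $U$, and a $\Q$-divisor $B$ with snc support and coefficients at most $1$. Negative coefficients are allowed. With $m>0$ even and sufficiently divisible, set
\[
 S=S_T:=B^{=1},\qquad A=A_T:=S-\lfloor B\rfloor,\qquad L_T:=\OO_T(m(K_T+B)).
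\]
The divisor $A$ is effective, and its support is that of the negative part of $B$. Sections of $L_T$ are regarded as meromorphic $m$-canonical forms.

\item The \emph{strata} of $(T,B)$ are the connected components of $T$ and of the intersections of components of $S$. Each stratum $Z$ is an snc pair by adjunction, with $A_Z=A|_Z$. Since $m$ is even, the Poincar\'e residue gives canonical and transitive identifications $L_T|_Z=L_Z$.

\item A local generator of $L_T$ has a pole of order at most $m$ along any prime divisor over $T$. If equality holds, the divisor is an \emph{lc place}. The centres of the lc places are exactly the strata contained in $S$.

\item Let $g\colon T\dto T'$ be a bimeromorphic map over $U$ between snc pairs, and let $p\colon\hat T\to T$ and $q=g\circ p\colon\hat T\to T'$ be a common resolution. The map $g$ is \emph{crepant} if $p^*L_T=q^*L_{T'}$ as sheaves of meromorphic forms. Given K\"ahler classes $\alpha$ on $T$ and $\alpha'$ on $T'$, a crepant map is called a \emph{link} if
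\begin{equation}\label{eq:link}
 p^*\alpha-q^*\alpha'\in\NS(\hat T)
\end{equation}
for some common resolution. This relation passes to higher resolutions, so inverses and compositions of links are links. Strata always carry the restricted K\"ahler class.

\item If $T$ is connected and $L_T$ is generated by sections, \emph{the fibration of $T$} is the Stein factorization $f\colon T\to Y$ of the associated morphism over $U$. Here $Y$ is normal and $L_T=f^*H$ with $H$ ample over $U$. All sections of $L_T^k$ come from $Y$. A crepant map identifies the corresponding pairs $(Y,H)$.
\end{itemize}

Let $(X,\Delta)$ be lc and $L:=\OO_X(m(K_X+\Delta))$. By a \emph{log resolution} we mean a composition of blow-ups $\mu\colon W\to X$ together with an snc pair $(W,B)$ such that $L_W=\mu^*L$. For an slc pair we normalize first. In both cases $W$ is given a K\"ahler class $\alpha=[\mu^*\omega]+\varepsilon c_1(N)$, where $N$ is $\mu$-ample and $\varepsilon>0$ is small. Thus
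\begin{equation}\label{eq:alpha}
 \alpha-[\mu^*\omega]\in\NS(W).
\end{equation}

Finally, let $s\ne0$ be a meromorphic $m$-canonical form on a compact connected K\"ahler manifold $Z$. Take the closure of $\{\Omega\in K_Z:\Omega^m=s\}$ in $\PP(K_Z\oplus\OO_Z)$, choose an irreducible component, and resolve it by blow-ups. The result $\varpi\colon Z'\to Z$ is the \emph{root cover} of $s$. It is projective over $Z$ and carries a meromorphic top form $\Omega$ with $\Omega^m=\varpi^*s$. It is generically a cyclic cover, whose group acts on $\Omega$ by a character $\chi$. A meromorphic top form is holomorphic exactly when it is locally $L^2$. Hence the $\chi$-eigensheaf of $\varpi_*K_{Z'}$ is
\begin{equation}\label{eq:eigen}
 \bigl\{\varphi\,\Omega:\ \varphi\text{ meromorphic on }Z,\ |\varphi|^2|s|^{2/m}\in L^1_{\rm loc}\bigr\}.
\end{equation}

\subsection{Results quoted from the literature}

We freely use functorial resolution of singularities, Hironaka's flattening theorem and Chow lemma \cite{Hir}, and the effectivity of the different (\cite[Prop.~4.5]{Kol}, a statement about normal surface singularities). The other inputs are the following.

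\begin{thm}[Injectivity, {\cite[\S1]{Mat}}]\label{thm:inj}
Let $f\colon T\to Y$ be a proper surjective morphism from a connected K\"ahler manifold. Let $N$ be a line bundle with a singular metric $h$ and $M$ a line bundle with a smooth metric $h_M$, such that $i\Theta_h\ge b\,i\Theta_{h_M}\ge0$ for some $b>0$. Then multiplication by a non-zero section of $M$ induces an injective map
\[
 R^qf_*(K_T\otimes N\otimes\mathcal I(h))\to R^qf_*(K_T\otimes N\otimes\mathcal I(h)\otimes M)
\]
for every $q$. In particular, the sheaf on the left is torsion-free whenever $i\Theta_h\ge0$.
\end{thm}

\begin{thm}[Finite generation, \cite{DHP,Fuj22}]\label{thm:fg}
If $\mu\colon W\to X$ is a projective morphism of complex spaces and $(W,\Gamma)$ is klt, then $\bigoplus_k\mu_*\OO_W(\lfloor k(K_W+\Gamma)\rfloor)$ is a locally finitely generated $\OO_X$-algebra.
\end{thm}

\begin{thm}[Mixed Hodge--Riemann relations, \cite{DN}]\label{thm:HR}
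Let $Z$ be a compact K\"ahler manifold of dimension $p+q+r$ with K\"ahler classes $\kappa_0,\dots,\kappa_r$. If $w\in H^{p,q}(Z)$ and $\kappa_0\kappa_1\cdots\kappa_rw=0$, then
\[
 \epsilon\int_Z\kappa_1\cdots\kappa_r\,w\,\overline w\ge0,\qquad\text{where }\epsilon:=i^{p-q}(-1)^{(p+q)(p+q-1)/2}.
\]
\end{thm}

\begin{thm}[\cite{Som}]\label{thm:Som}
A holomorphic $\C^*$-action with a fixed point on a compact connected K\"ahler manifold $Z$ extends to a meromorphic map $\PP^1\times Z\dto Z$.
\end{thm}

\begin{thm}[\cite{Fjk}]\label{thm:Douady}
For a proper morphism $T\to Y$ from a K\"ahler space, the irreducible components of the relative Douady space are proper over relatively compact open subsets of $Y$.
\end{thm}

\subsection{Harmonic integrals for two K\"ahler classes}

Let $Z$ be a compact K\"ahler manifold of dimension $n$ with a K\"ahler class $\alpha$. For $v\in H^*(Z,\C)$, let $\|v\|_\alpha$ be the $L^2$ norm of the harmonic representative of $v$ for a K\"ahler metric in $\alpha$. By the Lefschetz decomposition, it depends only on the class $\alpha$.

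\begin{prop}\label{prop:ineq}
There is a constant $C_n$, depending only on $n$, with the following property. If $\alpha,\beta$ are K\"ahler classes on $Z$ and $v,v'\in H^n(Z,\C)$ are annihilated by $\alpha-\beta$, then
\[
 \Bigl|\int_Zv\,v'\Bigr|\le C_n\|v\|_\beta\|v'\|_\alpha .
\]
\end{prop}

\begin{proof}
The left-hand side is at most $\|v\|_{\alpha+\beta}\|v'\|_{\alpha+\beta}$. By the symmetry between $\alpha$ and $\beta$, it suffices to show that
\begin{equation}\label{eq:mono}
 \|v\|_{\alpha+\beta}\le C_n'\|v\|_\alpha\qquad\text{if }(\alpha-\beta)v=0 .
\end{equation}
The Hodge components of $v$ are orthogonal for both norms and satisfy the same equation. So we may assume that $v$ has type $(p,q)$.

Let $x$ be the hyperplane class of $\PP^n$. On the $2n$-dimensional manifold $Z\times\PP^n$, consider the class
\[
 \tilde v:=\sum_{j=0}^n(-\alpha)^j\,v\,x^{n-j}
\]
of degree $3n$. The product $(\alpha+x)\tilde v$ telescopes to $0$. Since $(\beta-\alpha)\tilde v=0$, we also have $(\beta+x)\tilde v=0$. Thus $\tilde v$ is annihilated by each of the K\"ahler classes
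\[
 \kappa_t:=(\alpha+x)+t(\beta+x),\qquad t\ge0 .
\]
By the hard Lefschetz theorem, $\tilde v=\kappa_t^nw_t$ for a unique class $w_t$ of type $(p,q)$, which depends smoothly on $t$. As $\kappa_t^{n+1}w_t=0$, the class $w_t$ is primitive, and hence
\[
 \|\tilde v\|^2_{\kappa_t}=n!\,\epsilon\int\kappa_t^n\,w_t\,\overline{w_t}=n!\,\epsilon\int\tilde v\,\overline{w_t}.
\]
Differentiating $\kappa_t^nw_t=\tilde v$ gives $\kappa_t^n\dot w_t=-n(\beta+x)\kappa_t^{n-1}w_t$. Therefore
\[
 \frac d{dt}\|\tilde v\|^2_{\kappa_t}
 =n!\,\epsilon\int\kappa_t^n\,w_t\,\overline{\dot w_t}
 =-n\cdot n!\,\epsilon\int(\beta+x)\kappa_t^{n-1}w_t\,\overline{w_t}.
\]
Now $\kappa_t\cdot(\beta+x)\kappa_t^{n-1}w_t=(\beta+x)\tilde v=0$, so the derivative is non-positive by Theorem \ref{thm:HR}.

The classes $\kappa_t$ contain product metrics, for which the K\"unneth components of $\tilde v$ are orthogonal. Comparing $t=1$ with $t=0$, we obtain
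\[
 \|v\|^2_{\alpha+\beta}\,\|x^n\|^2_{2x}\le\|\tilde v\|^2_{\kappa_1}\le\|\tilde v\|^2_{\kappa_0}
 =\sum_{j=0}^n\|\alpha^jv\|_\alpha^2\,\|x^{n-j}\|_x^2 .
\]
The wedge product with a K\"ahler form preserves harmonic forms, and its pointwise norm is bounded in terms of $n$. This proves \eqref{eq:mono}.
\end{proof}

\begin{prop}\label{prop:root}
Let $g$ be a bimeromorphic self-map of a compact connected K\"ahler manifold $Z$ which satisfies \eqref{eq:link} with $\alpha'=\alpha$. If $g^*\Omega=\zeta\Omega$ for a non-zero $\Omega\in H^0(Z,K_Z)$, then $\zeta$ is a root of unity, of degree at most $b_n(Z)$ over $\Q$.
\end{prop}

\begin{proof}
For $k\ge1$, choose a K\"ahler common resolution $p,q\colon\hat Z\to Z$ of $g^k$ such that $p^*\alpha-q^*\alpha\in\NS(\hat Z)$. Then $q^*[\Omega]=\zeta^kp^*[\Omega]$. For $k=1$, this shows that $\zeta\neq0$ is an eigenvalue of the integral operator $p_*q^*$ on $H^n(Z,\C)$. So $\zeta$ is an algebraic integer of degree at most $b_n(Z)$.

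Let $\sigma$ be a field automorphism of $\C$. It acts on $H^*(\,\cdot\,,\Q)\otimes\C$ through the second factor, compatibly with products, pull-backs and integration. Put $v:=\sigma[\Omega]$ and $v':=\sigma[\overline\Omega]$. Then
\[
 \int_Zv\,v'=\sigma\Bigl(\int_Z\Omega\wedge\overline\Omega\Bigr)\ne0,\qquad p^*v=\sigma(\zeta)^{-k}q^*v .
\]
The Chern class of a line bundle on $\hat Z$ annihilates $p^*[\Omega]$ and $p^*[\overline\Omega]$ for reasons of type. Being rational, it also annihilates $p^*v$ and $p^*v'$. Hence so does $p^*\alpha-q^*\alpha$.

Fix a K\"ahler class $\gamma$ on $\hat Z$. Proposition \ref{prop:ineq}, applied to the classes $p^*\alpha+\varepsilon\gamma$ and $q^*\alpha+\varepsilon\gamma$, gives
\[
 \Bigl|\int_Zv\,v'\Bigr|\le C_n|\sigma(\zeta)|^{-k}\,\|q^*v\|_{q^*\alpha+\varepsilon\gamma}\,\|p^*v'\|_{p^*\alpha+\varepsilon\gamma}.
\]
Let $\omega_0\in\alpha$ and $\omega_1\in\gamma$ be K\"ahler forms, and let $u$ be the $\omega_0$-harmonic form in $v$. Since $\omega_\varepsilon:=q^*\omega_0+\varepsilon\omega_1\ge q^*\omega_0$ and harmonic forms minimize the norm,
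\[
 \|q^*v\|^2_{q^*\alpha+\varepsilon\gamma}\le\int_{\hat Z}q^*\bigl(|u|^2_{\omega_0}\bigr)\frac{\omega_\varepsilon^n}{n!}\longrightarrow\|v\|_\alpha^2\qquad(\varepsilon\to0).
\]
The same holds for $p^*v'$. Thus $0<|\int_Zvv'|\le C_n|\sigma(\zeta)|^{-k}\|v\|_\alpha\|v'\|_\alpha$ for every $k$, which forces $|\sigma(\zeta)|\le1$. As $\sigma$ is arbitrary, Kronecker's theorem shows that $\zeta$ is a root of unity.
\end{proof}

\subsection{Restriction of links to strata}

A link may contract a component of the boundary. It nevertheless induces links between suitable smaller strata. The algebraic counterpart of the next lemma is found in \cite[\S4]{Fuj00} and \cite[\S2]{FG}.

\begin{lemma}\label{lem:restrict}
Let $g\colon T\dto T'$ be a link between connected snc pairs. Assume that $L_T$ is generated by sections, with fibration $f\colon T\to Y$, and let $E$ be a stratum of $T$. Then there are a stratum $Z\subset E$ with $f(Z)=f(E)$, a stratum $Z'$ of $T'$ and a link $h\colon Z\dto Z'$ such that
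\[
 (g^*s)|_Z=h^*(s|_{Z'})\qquad\text{for all }k\text{ and all }s\in H^0(T',L_{T'}^k).
\]
\end{lemma}

\begin{proof}
Choose a common resolution $p,q$ satisfying \eqref{eq:link}, and define $\hat B$ on $\hat T$ by $L_{\hat T}=p^*L_T$. We may assume that $\hat B$ and the preimages of $B$ and $B'$ together have snc support. The three pairs have the same lc places. Hence $p$ and $q$ map strata onto strata, and $E$ is the image of a stratum.

Let $\hat Z$ be minimal among the strata of $\hat T$ with $p(\hat Z)\subset E$ and $fp(\hat Z)=f(E)$. Put $Z:=p(\hat Z)$ and $Z':=q(\hat Z)$. A smaller stratum inside $\hat Z$ has a smaller image in $Y$, so it dominates neither $Z$ nor $Z'$. We show that this makes $\hat Z\to Z$ bimeromorphic and compatible with residues. The same then holds for $\hat Z\to Z'$, and the lemma follows by restricting \eqref{eq:link} to $\hat Z$.

Take a general point $\hat x\in\hat Z$. Choose coordinates $(z_1,\dots,z_r,w)$ on a small neighbourhood $V$ of $p(\hat x)$ and $(y_1,\dots,y_l,w')$ at $\hat x$, such that the boundaries are $\{z_1\cdots z_r=0\}$ and $\{y_1\cdots y_l=0\}$, with $Z=\{z=0\}$ and $\hat Z=\{y=0\}$. Then
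\[
 p^*z_i=(\text{unit})\cdot\prod_jy_j^{a_{ij}} .
\]
The $m$-th power of $\theta:=d\log z_1\wedge\dots\wedge d\log z_r\wedge dw$ generates $L_T$, so $p^*\theta$ has a non-zero residue along $\hat Z$. Hence the matrix $a=(a_{ij})$ has rank $l$. After a unimodular monomial change from $z$ to $z'$, its last $r-l$ rows vanish. Denoting the remaining square block by $a'$, we get
\begin{equation}\label{eq:res}
 \Res_{\hat Z}p^*\theta=\pm\det(a')\;d\log z'_{l+1}\wedge\dots\wedge d\log z'_r\wedge dw .
\end{equation}
So the meromorphic map $(z'_{l+1},\dots,z'_r,p)$ from $\hat Z\cap p^{-1}(V)$ to $(\PP^1)^{r-l}\times(Z\cap V)$ has maximal rank near $\hat x$. Being proper, it is surjective. If $l<r$, the form \eqref{eq:res} is therefore not $L^2$ on $\hat Z\cap p^{-1}(V)$. But the closure of $V$ avoids the images of the smaller strata of $\hat Z$, so the boundary of $\hat Z$ has coefficients less than $1$ over it, and the form is $L^2$. Hence $l=r$.

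Now $\hat Z\to Z$ is generically finite. As $a$ is invertible over $\Q$, the units can be absorbed into the $y_j$, and we may take $w'=p^*w$. Then $p(y,w')=(y^a,w')$. On a small polydisc minus the boundary, this map is $|\det a|$-to-one. So $\det a=\pm1$, and \eqref{eq:res} gives the compatibility with residues. Finally, suppose that two points of $\hat Z$ lie over a general point of $Z$. They have the same matrix $a$, since its entries are multiplicities of global divisors. The images of disjoint neighbourhoods of the two points then both contain the open set $\{(y^a,w):0<|y_j|<\varepsilon,\ |w|<\varepsilon\}$ for small $\varepsilon$. This is impossible, as $p$ is bimeromorphic.
\end{proof}

\subsection{Models of the strata with effective boundary}

The next lemma is a global substitute for a dlt modification.

\begin{lemma}\label{lem:model}
Let $\mu\colon(W,B)\to(X,\Delta)$ be a log resolution of an lc pair, and let $T$ be a stratum of $W$. Then $T\setminus A$ is the complement of an analytic set of codimension at least $2$ in a normal space $\overline T$ which is projective over $X$. With the closure $\overline B_T$ of $B_T|_{T\setminus A}$, the pair $(\overline T,\overline B_T)$ is lc, and $\OO(m(K_{\overline T}+\overline B_T))$ is the pull-back of $L$.
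\end{lemma}

\begin{proof}
We may assume that $W$ is connected, and we begin with $T=W$. Write $B=B^+-B^-$ for the decomposition into positive and negative parts. The divisor $B^-$ is $\mu$-exceptional. Choose an effective divisor $G$ such that $-G$ is $\mu$-ample. Fix a rational $t>0$ so small that $M:=B^--tG$ has a positive coefficient along every component of $A$. Locally over $X$,
\[
 M\sim_\Q K_W+(1-\delta)B^++(\delta B^+-tG),
\]
and the last summand is $\mu$-ample for small $\delta>0$. By Bertini's theorem and Theorem \ref{thm:fg}, the algebra $\bigoplus_j\mu_*\OO_W(jkM)$ is generated in degree $1$ for a suitable $k$. Let $\overline W$ be its relative Proj, which is normal.

Since $-G$ is $\mu$-ample, the map $W\dto\overline W$ is an open embedding on $W\setminus A$. A section of $\mu_*\OO_W(kM)$ is a meromorphic function with poles only on exceptional divisors, so it is holomorphic. By the choice of $t$, the relative base locus of $kM$ is thus exactly the support of $A$.

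Resolve the base ideal by $p\colon\hat W\to W$, without changing $W\setminus A$, and let $q\colon\hat W\to\overline W$ be the induced morphism. Then $p^*(kM)\sim q^*\OO(1)+N$, where the fixed part $N$ has support $p^{-1}(A)$. For all $j\ge1$, the fixed part of $p^*(jkM)$ is $jN$. Hence $q^*\OO(j)+N$ and $q^*\OO(j)$ have the same direct image on $X$, and the ampleness of $\OO(1)$ gives $q_*\OO(N)=\OO_{\overline W}$. So $q(N)$ has codimension at least $2$. As $q$ has connected fibres, $q(N)$ is the complement of $W\setminus A$. The remaining assertions follow, because the identity between the two sheaves holds in codimension $1$.

Now assume the lemma for $T$, and let $E$ be a component of $S_T$. Let $\overline E$ be the normalization of the closure of $E\setminus A$ in $\overline T$, and let $P\subset\overline E$ be a prime divisor. A local generator of $L$ induces, by residues, a meromorphic form $s$ on $\overline E$. Since the different is effective, $s$ does not vanish along $P$.

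Suppose that the centre of $P$ on $E$ lies in $A_E$, and let $a$ be a local equation of $A_E$. Then $s/a^m$ has a pole of order at least $m$ along $P$. So $P$ is an lc place of the snc pair
\[
 (E,\,B_E+A_E)=(E,\,S_E+\{B_E\}),
\]
and its centre is a stratum of $E$. No stratum lies in $A_E$, a contradiction. Thus every prime divisor of $\overline E$ meets $E\setminus A$, which proves the lemma for $E$.
\end{proof}

\subsection{Disconnected boundaries and a residue computation}

\begin{prop}\label{prop:curve}
Let $(F,B)$ be a compact connected K\"ahler snc pair of dimension $d$ with $L_F$ trivial. Assume that $F\setminus A$ is the complement of an analytic set of codimension at least $2$ in a normal compact K\"ahler space $\overline F$, and that $S$ is disconnected. Then:
\begin{enumerate}
\item there is a non-zero $\xi\in H^0(F,T_F\otimes\OO_F(A-S))$;
\item $S$ has exactly two irreducible components;
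\item there is a smooth rational curve $C\subset F$ with trivial normal bundle which meets each of them transversally at one point and is disjoint from the rest of $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s$ generate $L_F$, and let $\varpi\colon F'\to F$ be its root cover. The eigensheaf \eqref{eq:eigen} is $\OO_F(A-S)\,\Omega$.

\pfstep{1}{The vector field}
Let $\rho$ be a smooth function on $F$ which equals $1$ near one connected component of $S$ and $0$ near the others. A section of $\OO_F(A)$ extends to a holomorphic function on $\overline F$, so it is constant. Hence $\rho|_S\in H^0(S,\OO_S(A))$ does not lift to $F$, that is,
\[
 0\ne[\dbar\rho]\in H^1(F,\OO_F(A-S)).
\]
This group is a direct summand of $H^1(F,\varpi_*K_{F'})$, which injects into $H^1(F',K_{F'})$ by the Leray spectral sequence. So $[\dbar\rho\wedge\Omega]\ne0$. By Serre duality and Hodge symmetry on $F'$, there is a holomorphic $(d-1)$-form $\eta$ with
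\begin{equation}\label{eq:pairing}
 \int_{F'}\dbar\rho\wedge\Omega\wedge\overline\eta\ne0 .
\end{equation}
Only the $\chi$-component of $\eta$ contributes, so we take $\eta$ in that eigenspace. The equation $\iota_\xi\Omega=\eta$ then defines a meromorphic vector field $\xi$ on $F$. For a local holomorphic function $\varphi$ on $F$, the form $\xi(\varphi)\Omega=d\varphi\wedge\eta$ is holomorphic, so $\xi(\varphi)$ is a section of $\OO_F(A-S)$. This proves (1). Since $d\eta=0$, the flow of $\xi$ preserves $s$.

\pfstep{2}{The residue}
We claim that $\eta$ has a non-zero restriction over some component $S_1$ of $S$. Choose a partition of unity $(\psi_j)$ subordinate to coordinate charts adapted to $B$. The integral \eqref{eq:pairing} is the sum of the integrals of $\dbar(\psi_j\rho)\wedge\Omega\wedge\overline\eta$. Up to a constant factor, each of these can be computed on the cover $z_i=u_i^m$ of the chart, where the $z_i$ define the branches of $B$. On this cover $\eta$ is holomorphic and closed, and $\Omega$ has only simple poles, along the branches of $S$. By Cauchy's formula, the integral is a linear combination of the terms
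\[
 \int_{\{u_i=0\}}\psi_j\rho\,\Res\Omega\wedge\overline\eta
\]
over the branches of $S$. The claim follows.

Near a general point of $S_1=\{z=0\}$, the field $\xi$ vanishes along $S_1$, and
\begin{equation}\label{eq:eta}
 \eta|_{S_1}=c\,\Res_{S_1}\Omega,\qquad\text{where }c:=\bigl(\xi(z)/z\bigr)\big|_{S_1}.
\end{equation}
Thus $c\not\equiv0$.

\pfstep{3}{A $\C^*$-action}
The field $\xi$ is holomorphic on $F\setminus A$, so it extends to the normal space $\overline F$. Its flow lifts to the functorial resolution $F^\natural$ of $\overline F$, a compact K\"ahler manifold which contains $F\setminus A$. Let $\Sigma$ be the closure of $S_1\setminus A$ in $F^\natural$. The function $c$ is the trace of the linear part of $\xi$, so it is holomorphic on $\Sigma$ and hence constant. Rescale $\eta$ so that $c=1$.

Near a general point of $\Sigma$, the field $\xi/z$ is holomorphic and transverse to $\Sigma$. Straighten it, and then linearize $\xi$ in one variable with parameters. This gives coordinates in which $\xi=z\,\partial/\partial z$. So $\exp(2\pi i\xi)$ is the identity on an open set, hence everywhere, and $\xi$ generates a $\C^*$-action.

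The divisor $\Sigma$ is a component of the fixed locus. It is therefore smooth, and its normal bundle $N$ has weight $1$. By local linearization, the points $x$ with $\lim_{\lambda\to0}\lambda x\in\Sigma$ form an open set, which the map $x\mapsto\frac d{d\lambda}(\lambda x)|_{\lambda=0}$ identifies equivariantly with $N$. By Theorem \ref{thm:Som}, the open embedding $N\to F^\natural$ extends meromorphically to $P:=\PP(N\oplus\OO_\Sigma)$. We obtain a bimeromorphic map $\Phi\colon P\dto F$.

\pfstep{4}{The curve}
Since $s$ is invariant, $\Phi^*s=(d\lambda/\lambda)^m\otimes s_1$, where $\lambda$ is a fibre coordinate and $s_1$ is the residue of $s$ along $\Sigma$. By \eqref{eq:eta}, $\int_\Sigma|s_1|^{2/m}<\infty$. Pulling $P$ back to a log resolution of the divisor of $s_1$, we see that the only lc places of $s$ are the sections $\lambda=0$ and $\lambda=\infty$. The divisor $S$ has at least two components, so its components are these two sections. This proves (2).

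Let $Q$ be any other prime divisor of $P$ which dominates $\Sigma$. The regular locus of $\overline F$ is open and invariant, so it contains the general fibre of $N$. Thus $P\dto\overline F$ is a local isomorphism at the general point of $Q$. By the assumption on codimensions, this point is mapped into $F\setminus A$. So $\Phi$ contracts no divisor which dominates $\Sigma$. Subsets of codimension $2$ do not dominate $\Sigma$ either. Hence $\Phi$ is an open embedding near a general fibre of $P$, and the image of such a fibre satisfies (3).
\end{proof}

We can now decide which sections on the boundary of a stratum come from the base of its fibration.

\begin{prop}\label{prop:descend}
Let $T$ be a stratum of a log resolution of an lc pair. Assume that $L_T$ is generated by sections, with fibration $f\colon T\to Y$ and $L_T=f^*H$. There is a set $\GG_T$, either empty or consisting of one link $\tau\colon E_1\dto E_2$ between components of $S=S_T$, with the following property. Every $u\in H^0(S,L_T^k)$ such that
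\[
 \tau^*(u|_{E_2})=u|_{E_1}\qquad\text{for }\tau\in\GG_T
\]
is the pull-back of a section of $H^k$ on the reduced space $f(S)$.
\end{prop}

\begin{proof}
\pfstep{1}{Reduction to an open subset of $Y$}
The pull-back of $L$ to $\overline T$ is also generated by sections, so $f$ extends to $\overline T$. Lemma \ref{lem:model} then gives $f_*\OO_T(A)=\OO_Y$, and we have an exact sequence
\[
 \OO_Y\to f_*\OO_S(A)\to R^1f_*\OO_T(A-S).
\]
Locally over $Y$, the $m$-th power of $\OO_T(A-S-K_T)$ is isomorphic to $\OO_T(m\{B\})$. This gives a semi-positive singular metric with trivial multiplier ideal. By Theorem \ref{thm:inj}, the last sheaf in the sequence is torsion-free.

Moreover, $\OO_S\subset\OO_S(A)$, and the image of $\OO_Y$ in $f_*\OO_S$ is $\OO_{f(S)}$. As $Y$ is irreducible, it suffices to show that $u$ is a pull-back over \emph{some} non-empty open subset of $Y$.

Over a dense Zariski open subset $Y^0\subset Y$, the pair $(T,B)$ is a smooth family of snc pairs $(F_y,B_y)$. If $S\cap F_y$ is empty or connected for $y\in Y^0$, then $u$ is a pull-back over $Y^0$, and we take $\GG_T=\emptyset$. Assume from now on that $S\cap F_y$ is disconnected. For general $y$, Proposition \ref{prop:curve} applies to $F_y$, with $\overline F$ the normalization of the closure of $F_y\setminus A$ in $\overline T$. We get vector fields $\xi_y$, and we fix a curve $C$ as in (3) in one such fibre.

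\pfstep{2}{The map $\tau$}
The normal bundle of $C$ in $T$ is trivial, so the deformations of $C$ foliate a neighbourhood of $C$. Resolve the component of the Douady space of $T/Y$ through $C$, and resolve its universal family. By Theorem \ref{thm:Douady}, we obtain proper maps of connected manifolds
\[
 R\xleftarrow{\ r\ }\mathcal C\xrightarrow{\ e\ }T ,
\]
where $e$ is an open embedding near the fibre $C$ of $r$. Thus $e$ is generically finite, and it is unramified along a general fibre $C'\cong\PP^1$ of $r$.

The normal bundle of $C'$ is trivial, and $A-S$ has degree $-2$ on it. So $\xi_y$ is tangent to $e(C')$, where $y=f(e(C'))$. Hence only one of these curves passes through a general point of $T$, and $e$ is bimeromorphic.

Let $E_1$ and $E_2$ be the components of $S$ through the two points of $C\cap S$. They may coincide. Their union has degree $2$ over $R$, and exchanging the two points on a general curve defines a bimeromorphic map $\tau\colon E_1\dto E_2$ over $Y$.

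Let $t$ be the pull-back of a local generator of $H$. Near a general curve of the family, $t$ has the form $(d\lambda/\lambda)^m\otimes t_1$, where $t_1$ is a form on the parameter space. As $m$ is even,
\begin{equation}\label{eq:tau}
 \tau^*(t|_{E_2})=t|_{E_1}.
\end{equation}
In particular, $\tau$ is crepant.

\pfstep{3}{$\tau$ is a link}
Put $\sigma:=c_1(e^*\OO_T(S))$, which has degree $2$ on $C$, and set
\[
 \beta:=e^*\alpha-\tfrac12(\alpha\cdot C)\,\sigma,\qquad \beta':=\beta-\tfrac12r^*r_*(\sigma\beta).
\]
By the Leray--Hirsch theorem, $\beta'$ vanishes over the Zariski open subset of $R$ on which $r$ is a $\PP^1$-bundle. A class of degree $2$ which vanishes outside a proper analytic subset is a linear combination of the classes of the divisorial components of that subset. Hence
\[
 e^*\alpha\in r^*H^2(R,\R)+\NS(\mathcal C).
\]
A suitable common resolution of $\tau$ has two maps to $\mathcal C$ whose compositions with $r$ agree. So $\tau$ satisfies \eqref{eq:link}. Set $\GG_T:=\{\tau\}$.

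For $y$ near $f(C)$, the two components of $S\cap F_y$ are joined by a deformation of $C$. If $\tau^*(u|_{E_2})=u|_{E_1}$, then by \eqref{eq:tau} the function $u/t^k$ takes the same constant value on both. So $u$ is a pull-back near $f(C)$, and Step 1 completes the proof.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Corollary \ref{cor}}

In case (1), the pull-back $\nu^*(K_X+\Delta)$ is torsion, since abundance holds for numerically trivial lc pairs on normal compact K\"ahler spaces \cite[Thm.~D]{Wan}. By Theorem \ref{thm:main}, $K_X+\Delta$ is semi-ample. As its Chern class vanishes, the associated morphism is locally constant, so $K_X+\Delta$ is torsion. Part (2) is Theorem \ref{thm:abundance} combined with $\Ab_3$ \cite{CHP,DO}. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{prop}\label{prop:integrable}
Let $Z$ be a compact connected K\"ahler manifold, and let $\Gamma$ be a group of bimeromorphic self-maps which satisfy \eqref{eq:link} for a fixed K\"ahler class $\alpha=\alpha'$. For any $m\geq1$, let $V$ be a finite-dimensional $\Gamma$-stable space of meromorphic $m$-canonical forms $s$ with $\int_Z|s|^{2/m}<\infty$.Then the image of $\Gamma$ in $GL(V)$ is finite.
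\end{prop}

\begin{proof}
Suppose that $g^*s=\lambda s$ with $g\in\Gamma$ and $0\neq s\in V$. On the root cover $\varpi\colon Z'\to Z$ of $s$, the form $\Omega$ is $L^2$ and hence holomorphic. For each $\zeta$ with $\zeta^m=\lambda$, the map $\zeta g_*$ preserves the subvariety $\{\Omega^m=s\}$ of $K_Z$. The $m$-th roots of unity permute the components of this subvariety transitively. So, for a suitable $\zeta$, the map $g$ lifts to a bimeromorphic self-map $g'$ of $Z'$ with $g'^*\Omega=\zeta\Omega$.

Since $\varpi$ is projective, $\varpi^*\alpha+\NS(Z')$ contains a K\"ahler class, and $g'$ satisfies \eqref{eq:link} for it. By Proposition \ref{prop:root}, $\lambda$ lies in a finite set of roots of unity which depends only on $s$.

The group $\Gamma$ preserves $\int_Z|s|^{2/m}$, so its image in $GL(V)$ is bounded and consists of diagonalizable elements. By the above, the image is a torsion group. By the Jordan--Schur theorem, it has an abelian subgroup of finite index. This subgroup has a common eigenbasis, and on each basis vector it has only finitely many eigenvalues. Hence it is finite.
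\end{proof}

We use the following observation twice. If a crepant self-map of a connected pair acts trivially on the sections of $L^k$, then $g^*s/s$ is a $k$-th root of unity for every non-zero section $s$ of $L$. It therefore acts on the sections of $L$ by one of finitely many scalars. So finiteness may be checked on any multiple.

\begin{prop}\label{prop:lcfinite}
Let $(T,B)$ be a compact K\"ahler snc pair, possibly disconnected, such that $L_T$ is generated by sections. The group $\Gamma$ of links from $T$ to itself acts on each $H^0(T,L_T^k)$ through a finite group.
\end{prop}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $T$ is connected. Let $f\colon T\to Y$ be its fibration.

Suppose first that $f(S)\ne Y$. Let $V\subset H^0(T,L_T^k)$ be the $\Gamma$-stable subspace of forms with $\int_T|s|^{2/km}<\infty$. It contains all sections which vanish on $f(S)$. After replacing $k$ by a multiple, $V$ is thus non-zero and ratios of its elements generate the function field of $Y$. An element of $\Gamma$ which acts trivially on $V$ then acts trivially on $H^0(T,L_T^k)$, and Proposition \ref{prop:integrable} applies.

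In general, let $Z$ be minimal among the strata with $f(Z)=Y$. The first case applies to $Z$, and restriction to $Z$ is injective on $H^0(T,L_T^k)$. By Lemma \ref{lem:restrict} with $E=Z$, the action of $g\in\Gamma$ is determined by a stratum $Z'$ together with the map $h^*$ induced by a link $h\colon Z\dto Z'$. There are finitely many $Z'$, and two links from $Z$ to $Z'$ differ by a link from $Z$ to itself. So only finitely many maps $h^*$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By \eqref{eq:alpha}, the group acts by links on a log resolution. Apply Proposition \ref{prop:integrable} in the klt case. In the semi-ample case, apply Proposition \ref{prop:lcfinite} to a multiple of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for a cycle of two components}\label{ss:simple}

This case is not needed later, but it shows where the K\"ahler form of $X$ itself is used. Let $Z$ be a compact connected K\"ahler manifold with a nowhere vanishing top form $\Omega$, and let $g$ be an automorphism with $g^*\Omega=\zeta\Omega$. Given line bundles $N_1,N_2$ on $Z$, put $X_i:=\PP(N_i\oplus\OO_Z)$. Form an snc space $X=X_1\cup X_2$ by gluing the zero sections by the identity and the sections at infinity by $g$.

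The bundle $K_X|_{X_i}$ is trivialized by $d\lambda/\lambda\wedge\Omega$. For even $m$, a section of $mK_X$ is thus a pair of constants $(c_1,c_2)$ with $c_1=c_2$ and $c_1=\zeta^mc_2$. So $K_X$ is semi-ample if and only if $\zeta$ is a root of unity.

Suppose that $X$ has a K\"ahler form, and let $\alpha$ be its class on the zero section. The restrictions of a class in $H^2(X_i,\R)$ to the two sections differ by a real multiple of $c_1(N_i)$. Hence $g^*\alpha-\alpha\in\NS(Z)$, and $\zeta$ is a root of unity by Proposition \ref{prop:root}. \qed

\begin{remark}\label{rem:sharp}
Take for $g$ one of the K3 automorphisms of \cite{McM} for which $\zeta$ has infinite order. Then $X$ is an snc threefold with K\"ahler components and $\nu^*K_X$ is trivial, but no positive multiple of $K_X$ has a non-zero section.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main} in general}

Let $(W,B)$ be a log resolution of a possibly disconnected lc pair, and let $\GG$ be a set of links between strata of $W$. An \emph{$e$-family of degree $k\ge1$} is a collection of sections $s_T\in H^0(T,L_T^k)$, one for each stratum $T$ of dimension at most $e$, such that $s_T|_Z=s_Z$ whenever $Z\subset T$. It is \emph{invariant} if $g^*s_{T'}=s_T$ for every $g\colon T\dto T'$ in $\GG$ with $\dim T\le e$. It is \emph{pre-invariant} if this is required only for $\dim T<e$. These correspond to the admissible and pre-admissible sections of \cite{Fuj00}.

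\begin{prop}\label{prop:glue}
Assume that $L_T$ is semi-ample over $U$ for all strata of dimension at most $d$. Let $\GG$ be a finite set of links between such strata. Then at each point of such a stratum over $o$, some invariant $d$-family does not vanish.
\end{prop}

\begin{proof}
Replace $m$ by a multiple, so that these $L_T$ are generated by sections.

\pfstep{I}{Enlarging $\GG$}
For $e=d,d-1,\dots,0$ in turn, add to $\GG$:
\begin{itemize}
\item the inverses of its links of dimension $e$;
\item the sets $\GG_T$ of Proposition \ref{prop:descend}, for all strata $T$ of dimension $e$;
\item for each link $g\colon T\dto T'$ of dimension $e$ in $\GG$ and each component $E$ of $S_T$, one link $h$ given by Lemma \ref{lem:restrict}.
\end{itemize}
The links of the last two kinds have dimension less than $e$, so $\GG$ stays finite. We prove the assertion for $e$-families by induction on $e$, starting from the empty case $e=-1$.

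\pfstep{II}{Pre-invariant families have no common zero}
Let $s$ be an invariant $(e-1)$-family of degree $k$, and let $T$ be a stratum of dimension $e$ with fibration $f\colon T\to Y$. The sections $s_E$ on the components of the snc divisor $S_T$ agree on the intersections, so they define a section on $S_T$. By Proposition \ref{prop:descend}, it comes from a section of $H^k$ on $f(S_T)$. By Serre vanishing over the Stein space $U$, all sufficiently high powers of the latter extend to $Y$. Hence $s^j$ extends to a pre-invariant $e$-family for $j\gg0$.

By induction, such families have no common zero on the strata of dimension less than $e$. Consequently they have none at the points $x\in T$ with $f(x)\in f(S_T)$. If $f(x)\notin f(S_T)$, take a section of a high power of $H$ which vanishes on $f(S_T)$ but not at $f(x)$. Together with $0$ on all other strata, it forms a pre-invariant family.

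\pfstep{III}{Links do not change boundary values}
Let $W_e$ be the disjoint union of the strata of dimension $e$. Extend each link $g\colon T\dto T'$ of dimension $e$ in $\GG$ to a link of $W_e$ to itself, using $g^{-1}$ on $T'$ if $T'\ne T$ and the identity on the other components. Let $G$ be the group generated by these finitely many maps.

Let $s$ be a pre-invariant $e$-family and $E$ a component of $S_T$. With the link $h\colon Z\dto Z'$ chosen in Step I,
\[
 (g^*s_{T'})|_Z=h^*s_{Z'}=s_Z=s_T|_Z .
\]
Both $g^*s_{T'}$ and $s_T$ come from $Y$, and $f(Z)=f(E)$. So they agree on $E$. Thus $G$ acts on pre-invariant $e$-families through their top parts $s|_{W_e}$, leaving the parts of lower dimension unchanged.

\pfstep{IV}{The orbits are finite}
Let $U'\subset U$ be the image of a component of $W_e$, and let $W'$ be the union of all components with this image. The group $G$ preserves $W'$. For general $u\in U'$, the fibre $W'_u$ is a compact K\"ahler snc pair. Division by the $m$-th power of a local volume form of $U'$ identifies $L_{W'}|_{W'_u}$ with $L_{W'_u}$. Restricting their common resolutions and the relations \eqref{eq:link}, we see that the generators of $G$ induce links of $W'_u$, compatibly with this identification.

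The $G$-orbit of $s|_{W'}$ is countable. For very general $u$, its distinct elements therefore have distinct restrictions to $W'_u$. These restrictions form a finite set by Proposition \ref{prop:lcfinite}. Hence the orbit of $s$ is finite.

\pfstep{V}{Averaging}
Let $s_1,\dots,s_N$ be the orbit of a pre-invariant family $s$. The power sums
\[
 \frac1N\bigl(s_1^j+\dots+s_N^j\bigr),\qquad j=1,\dots,N,
\]
are pre-invariant and fixed by $G$, so they are invariant. By Newton's identities, they do not all vanish at a point where $s$ is non-zero. With Step II, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=\dim X$, and let $\mu\colon(W,B)\to X$ be a log resolution. The strict transforms of the components of the conductor are components of $S_W$. Exchanging the two branches of $X$ at a general point of its double locus defines finitely many bimeromorphic maps $\tau\colon E\dto E'$ between them, with $\mu\circ\tau=\mu$.

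Let $t$ be a local generator of $L=\OO_X(m(K_X+\Delta))$. As $m$ is even, the residues of $t$ along the two branches agree. Thus
\begin{equation}\label{eq:conductor}
 \tau^*\bigl((\mu^*t)|_{E'}\bigr)=(\mu^*t)|_E ,
\end{equation}
and $\tau$ is crepant. By \eqref{eq:alpha} and $\mu\circ\tau=\mu$, it is a link. Apply Proposition \ref{prop:glue} with $d=n$ to the set $\GG$ of these links.

An invariant $n$-family of degree $k$ gives a section $s$ of $\nu^*L^k$ on $X^\nu$. By \eqref{eq:conductor}, the function $s/t^k$ takes equal values at the two points over a general point of the double locus. So it is holomorphic on $X$ outside a subset of codimension $2$, and hence everywhere, as $X$ is $S_2$. Thus $s$ descends to a section of $L^k$.

These sections have no common zero on the compact fibre $\pi^{-1}(o)$. Suitable powers of finitely many of them generate a power of $L$ over a neighbourhood of $o$.
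\end{proof}

\subsection{Proof of Theorem \ref{thm:abundance}}

We argue by induction on $n=\dim X$. By Theorem \ref{thm:main}, we may assume that $X$ is normal and irreducible, and that $U=\pi(X)$. If $U$ is a point, the assertion is $\Ab_n$. So let $\dim U>0$ and assume $\Ab_{n-1}$. Put $L:=\OO_X(m(K_X+\Delta))$.

\pfstep{I}{$L$ comes from a nef and big divisor; cf.\ \cite{Kaw,Nak}}
A general fibre of $\pi$ is an lc pair of dimension less than $n$, so $L$ is semi-ample on it. By base change at a very general point of $U$, some power $L^j$ is generated by sections over a dense Zariski open subset of $U$. Resolving its base ideal, we can write the pull-back of $L^j$ as $f_0^*P_0+E$. Here $f_0$ is a morphism with connected fibres onto a normal space $Y_0$, the bundle $P_0$ is ample over $U$, and $E\ge0$ does not dominate $Y_0$.

Flatten $f_0$, resolve the base and normalize. This gives an equidimensional morphism $f\colon X_1\to Y$ with connected fibres, where $Y$ is smooth and projective over $U$, and $X_1$ is a normal K\"ahler modification of $X$. We keep the names $P_0$ and $E$ for the pull-backs. Let $E_Y$ be the largest $\Q$-divisor on $Y$ such that $E':=E-f^*E_Y\ge0$. We claim that $E'=0$. This is clear if the fibre dimension $d$ is $0$.

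Suppose that $d>0$ and $E'\ne0$. Let $y$ be a general point of a component of the divisor $f(E')$, and write the fibre over $y$ as a cycle $\sum m_iF_i$ with $m_i>0$. It is a limit of fibres disjoint from $E'$. So, for a K\"ahler class $\kappa$,
\[
 \sum_im_i\,\bigl(E'\cdot\kappa^{d-1}\cdot F_i\bigr)=0 .
\]
Each term is non-negative, as $L$ is nef over $U$. By the maximality of $E_Y$ and the connectedness of the fibre, some $F_i$ meets $E'$ without being contained in it. Its term is positive, a contradiction.

Hence the pull-back of $L$ is $\Q$-linearly equivalent to $f^*H$, where $H:=(P_0+E_Y)/j$ is big over $U$. Every curve in a fibre of $Y\to U$ is dominated by a compact K\"ahler manifold on which $L$ is nef, so $H$ is also nef over $U$.

\pfstep{II}{There are no base points on lc centres}
Let $(X,\Delta')$ be any lc pair such that $K_X+\Delta'$ is $\Q$-linearly equivalent to a positive multiple of $K_X+\Delta$. We claim that the stable base locus of $L$ does not meet the lc centres of $(X,\Delta')$ over $o$. The conclusion of Step I is insensitive to this change, so we may write $\Delta$ for $\Delta'$.

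Take a log resolution $(W,B)$ which dominates $X_1$, and denote its map to $Y$ again by $f$. For each stratum $T\subset S$, the induction hypothesis applies to the lc pair $(\overline T,\overline B_T)$ of Lemma \ref{lem:model}. So $L_T$ is semi-ample over $U$. By Proposition \ref{prop:glue} with $d=n-1$ and $\GG=\emptyset$, the restriction $L_W^k|_S$ is generated by sections for some $k\geq1$, after shrinking $U$.

Suppose that a component of $S$ dominates $Y$. Then $H$ becomes semi-ample on its Stein factorization, which is finite over $Y$. Taking norms shows that $H$ is semi-ample over $U$, and hence so is $L$.

Suppose now that $f(S)\ne Y$. Write $H\sim_\Q P+D$, with $P$ ample over $U$ and $D\ge0$. For $0<\varepsilon<1$ rational,
\[
 N:=kL_W+A-S-K_W\sim_\Q\{B\}+\bigl(k-\tfrac1m\bigr)f^*(P_\varepsilon+\varepsilon D),
\]
where $P_\varepsilon:=(1-\varepsilon)H+\varepsilon P$ is ample over $U$. Let $M$ be the pull-back of a multiple of $P$ which has a non-zero section vanishing on $f(S)$. As $U$ is Stein, $P$ and $P_\varepsilon$ have metrics of positive curvature. For small $\varepsilon$, the decomposition above gives a singular metric on $N$ with trivial multiplier ideal, whose curvature dominates a positive multiple of that of $M$.

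By Theorem \ref{thm:inj}, multiplication by the chosen section of $M$ is injective on the first direct image of $K_W+N$ on $U$. This multiplication factors through $K_W+N+S$. Hence the restriction map
\[
 H^0\bigl(W,L_W^k(A)\bigr)\to H^0\bigl(S,L_W^k(A)|_S\bigr)
\]
is surjective. The divisor $A$ is exceptional over $X$ and has no component in common with $S$. So every section of $L_W^k|_S$ comes from a section of $L^k$ on $X$, and the claim follows.

\pfstep{III}{Conclusion}
Choose $j$ such that, near $\pi^{-1}(o)$, the base locus of $L^j$ is the stable base locus. Suppose that it meets $\pi^{-1}(o)$. On a log resolution $\mu\colon(W,B)\to(X,\Delta)$, write $\mu^*L^j=M+F$, where $M$ is generated by sections, $F\ne0$ is the fixed part, and the supports of $B$ and $F$ together are snc.

By Step II, $F$ is disjoint from $S$. So the largest $c$ for which $B+cF$ has coefficients at most $1$ is a positive rational number. For an integer $l>c$ and general members $D_1,\dots,D_l$ of $|L^j|$, put
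\[
 \Delta':=\Delta+\frac cl\,(D_1+\dots+D_l).
\]
By Bertini's theorem, $(X,\Delta')$ is lc. It has an lc centre which lies in the stable base locus and meets $\pi^{-1}(o)$, and $K_X+\Delta'\sim_\Q(1+cjm)(K_X+\Delta)$. This contradicts Step II. Therefore $L$ is semi-ample over a neighbourhood of $o$. \qed

\end{document}
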